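\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[The axion angle of a disordered insulator]{The axion angle of a disordered insulator and topological phases with symmetries on average}
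\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider three-dimensional insulators with a mobility gap, short range correlations and vanishing Hall conductivity. We associate to them an angle $\Theta\in\R/\Z$, which is computed from a single sample by means of a Fredholm determinant and needs neither a symmetry nor a path to a reference system. It is continuous under deformations which keep the mobility gap open, and the Hall conductance of every localised surface equals $\Theta$ modulo integers. If time reversal, or another orientation reversing symmetry, holds only for the law of the disorder, then $\Theta$ is $0$ or $\frac12$. This yields a $\Z_2$-invariant for statistical topological insulators which extends the strong Fu-Kane-Mele invariant, and a proof that their symmetric surfaces cannot localise. We show that the Kane-Mele invariant and the weak invariants are lost when time reversal holds only on average, and we exhibit a phase which has no exactly symmetric representative.
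\end{abstract}

\maketitle

\section{Introduction}

One of the strengths of the $K$-theoretic description of insulators is that it does without translation invariance. For systems of complex type the invariants are pairings of the Fermi projection with cyclic cocycles, and the strong ones remain stable when the spectral gap is replaced by a mobility gap \cite{BES,PS}. For systems of real type the most prominent invariants have order two. Kellendonk \cite{Kel} obtained them as secondary, torsion valued pairings, of which there are two kinds. The even one gives the Kane-Mele invariant and the odd one the strong invariant of Fu, Kane and Mele \cite{FKM}. These invariants can also be written as $\Z_2$-indices \cite{GSB,KK,BKR}. All of these constructions require that time reversal commutes with the Hamiltonian of every sample.

A single magnetic impurity violates this requirement, just as a single impurity of any kind violates a point group symmetry. What remains in a real material is a symmetry of the probability law, a \emph{symmetry on average}. Field theory, network models and numerical work indicate that this suffices to protect some topological phases and their metallic surfaces \cite{Nomura,RKS,FK12,Song}. Such systems were named statistical topological insulators in \cite{Fulga}. A classification was proposed in \cite{MaWang}, and a phase without a clean limit was found numerically in \cite{Chen}. The recent article \cite{Zij} asks whether an invariant can always be defined for these phases, and approaches the question through exactly symmetric approximants. We are not aware of a proof that a strongly disordered insulator with time reversal on average has a $\Z_2$-invariant, or that its surface is delocalised.

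The difficulty is that each sample is a three-dimensional system without symmetry, and such a system has no strong index. The natural candidate for an invariant is the axion angle, which for a crystal is the Chern-Simons invariant of the Bloch bundle \cite{QHZ,EMV} and determines the Hall conductance of a gapped surface modulo integers \cite{Olsen}. For disordered systems Leung and Prodan computed the change of this angle along a path of gapped Hamiltonians \cite{LP13} and related it to the surface \cite{LP20}. The odd torsion valued pairing of \cite{Kel} is likewise an integral along a path. But in a mobility gap the Fermi projection is in general not differentiable in the parameters, and no path to a reference system is given.

We define the angle without a path. A Fredholm determinant, which is a bounded relative of the reduced $\eta$-invariant \cite{APS}, provides in every sample a \emph{local} angle $\vartheta(x)\in\R/\Z$, $x\in\R^3$. We show that its gradient is the Hall $2$-current which Kitaev introduced in \cite[App.~C]{Kit06}. In three dimensions a centred stationary gradient field with short range correlations has a real valued stationary potential $\varphi$ of mean zero, a fact familiar from stochastic homogenisation \cite{GO}. The difference $\Theta=\vartheta(x)-\varphi(x)$ then depends neither on $x$ nor on the sample. This is the axion angle, in units of $2\pi$.

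Our main results are the existence and continuity of $\Theta$ in the mobility gap regime (Theorem~\ref{thm-angle} and Prop.~\ref{prop-prop}) and the bulk boundary correspondence
$$\sigma\equiv\Theta \pmod \Z$$
for the Hall conductance $\sigma$ of an arbitrary localised surface (Theorem~\ref{thm-bb}). For models with independent disorder they have the following consequence (Theorem~\ref{thm-main}). If the law is invariant under time reversal then $\Theta\in\{0,\frac12\}$, and the value cannot change as long as the mobility gap persists. If $\Theta=\frac12$, then a localised surface has half-integer Hall conductance, and no surface which respects time reversal on average is localised. There are corresponding statements for orientation reversing spatial and magnetic symmetries. When time reversal is exact, $2\Theta$ is the usual $\Z_2$-index.

So the odd torsion valued pairing survives the passage to symmetry on average. The even one does not: we deform the Kane-Mele phase into the trivial one without closing the spectral gap. Of the four $\Z_2$-invariants of a three-dimensional crystal exactly one is left (Theorem~\ref{thm-collapse}). We do not prove that $\Theta$ is a complete invariant for all disordered models, and we do not treat the statistical phases with further exact symmetries which are discussed in \cite{RKS,Fulga}.
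\bigskip

The plan is as follows. Section~\ref{sec-prelim} introduces localised projections and their Hall current. In Section~\ref{sec-local} we construct the local angle and compute its gradient. Section~\ref{sec-angle} contains the definition of $\Theta$, its properties, and its relation to the pairings mentioned above. The bulk boundary correspondence is proved in Section~\ref{sec-bb}. In Section~\ref{sec-periodic} we evaluate $\Theta$ for a class of periodic models, and in Section~\ref{sec-disorder} we apply the theory to Hamiltonians with independent disorder.

\section{Preliminaries}\label{sec-prelim}

We work on $\ell^2(\Z^3)\otimes\C^N$. We denote by $\Pi_y$ the projection onto the site $y$, by $B(y,y')\in M_N(\C)$ the kernel of an operator $B$, and by $X_i$ the position operators. An operator is \emph{on-site} if it commutes with all $\Pi_y$. We write $\br{v}=1+|v|$, $Q=[0,1]^3$, and $\equiv$ for equality modulo $\Z$.

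Let $(\Xi,\PM)$ be a probability space with an ergodic measure preserving action $\tau$ of $\Z^3$. A random operator is \emph{covariant} if $B_{\tau_v\omega}(y,y')=B_\omega(y+v,y'+v)$, and a random function on $\R^3$ is \emph{stationary} if $\varphi_{\tau_v\omega}(x)=\varphi_\omega(x+v)$, for all $v\in\Z^3$. For a crystal $\Xi$ is a point.

\begin{definition}
A random orthogonal projection $P$, covariant or not, is \emph{localised} if for every $n$ there is a constant $C_n$ such that
\begin{equation}\label{eq-loc}
\EM\|P(y,y')\|\leq C_n\br{y-y'}^{-n}\qquad\text{for all } y,y'.
\end{equation}
We write $P_m\to P$ if the $P_m$ and $P$ are localised with the same constants and $P_m(y,y')\to P(y,y')$ in probability for all $y,y'$.
\end{definition}

Since $\|P(y,y')\|\leq1$, all higher moments obey \eqref{eq-loc} as well.

\subsection{The Hall current}
A \emph{triangle} is an ordered triple $t=(y_0,y_1,y_2)$ of lattice points, which we also view as an oriented simplex in $\R^3$. We set $|t|=1+\operatorname{diam}t$ and denote by $S(t)=\frac12(y_1-y_0)\times(y_2-y_0)$ its area vector. Following \cite{Kit06}, the \emph{Hall current} of a localised projection is
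$$j(t)=\Img\tr\big(P(y_0,y_1)P(y_1,y_2)P(y_2,y_0)\big).$$
It is bounded and totally antisymmetric, and $\EM|j(t)|\leq C_n|t|^{-n}$ for all $n$, with new constants. A triangle which meets a fixed bounded set satisfies $|y_0|\leq|t|+C$. Hence the sum of $|j(t)|$ over all such triangles converges almost surely and in $L^2(\Xi)$.

From $P^2=P=P^*$ we get $\sum_{y_2}j(y_0,y_1,y_2)=0$, so $j$ is a cycle. It follows that
\begin{equation}\label{eq-cycle}
\sum_t j(t)\big(\alpha(y_0,y_1)+\alpha(y_1,y_2)+\alpha(y_2,y_0)\big)=0
\end{equation}
for every bounded function $\alpha$ supported on the edges which meet some bounded set.

When points $x,x',\dots$ of $\R^3$ occur, we fix their differences and discard the null set of those $x$ for which they are not in general position with respect to the countably many simplices under consideration. Let $\iota(t,[x,x'])$ be $\pm1$ if the segment from $x$ to $x'$ crosses $t$ in the direction of $\pm S(t)$, and $0$ if it misses $t$. We define
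$$J(x,x')=-4\pi\sum_t j(t)\,\iota(t,[x,x']),\qquad c_i(y)=-4\pi\sum_{t:\,y_0=y}j(t)S_i(t).$$
Writing out the kernels shows that
$$c_3(y)=2\pi i\,\tr\big(P[[X_1,P],[X_2,P]]\big)(y,y)$$
is the density in the Kubo formula for the Hall conductance \cite{BES}, in units of $e^2/h$.

\begin{lemma}\label{lem-J}
Almost surely $J(x,x')+J(x',x'')=J(x,x'')$. If $P$ is covariant then $\EM\int_QJ(x,x+e_i)\,dx=\EM\, c_i(0)$.
\end{lemma}
\begin{proof}
The intersection number of $t$ with the closed polygon $x,x',x'',x$ is the linking number of this polygon with $\partial t$. It is therefore the sum of the intersection numbers of the three edges of $t$ with the simplex spanned by $x,x',x''$, and \eqref{eq-cycle} applies. The second claim follows from covariance and $\int_{\R^3}\iota(t,[x,x+e_i])\,dx=S_i(t)$.
\end{proof}

\begin{definition}\label{def-adm}
A covariant localised projection is \emph{admissible} if
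\begin{enumerate}
\item[(A1)] $|\Cov(j(t),j(t'))|\leq C_n\br{y_0-y_0'}^{-n}$ for all $n$ and all triangles $t,t'$,
\item[(A2)] its Hall conductivity vanishes, that is, $\EM\,c_i(0)=0$ for $i=1,2,3$.
\end{enumerate}
\end{definition}

We will see in Section~\ref{sec-disorder} that \eqref{eq-loc} and (A1) hold for models with independent disorder and a mobility gap. Condition (A1) excludes, for instance, a stack of Chern insulators with independent random signs, for which $J$ performs a random walk in the stacking direction.

\subsection{Symmetries on average}
A \emph{symmetry operation} is a unitary or anti-unitary operator $W$ such that $W\Pi_yW^{-1}=\Pi_{oy+a}$ for some signed permutation matrix $o$ and some $a\in\Z^3$. Its \emph{sign} is $\epsilon(W)=\det o$ in the unitary case and $\epsilon(W)=-\det o$ in the anti-unitary case. Time reversal (anti-unitary and on-site), inversion, mirror reflections, and products of a rotation with time reversal all have sign $-1$.

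We say that $W$ is a \emph{symmetry on average} of a random operator $B$ if $WBW^{-1}$ has the same law as $B$, and an \emph{exact symmetry} if $WBW^{-1}=B$ almost surely. An anti-unitary on-site operation reverses the sign of $j$. Hence time reversal on average implies (A2), and exact time reversal implies $j=0$.

\section{The local angle}\label{sec-local}

\subsection{A determinant}
Let $q:\Z^3\to\R^3\setminus\{0\}$ and $\hat q=q/|q|$. We call $q$ \emph{regular} if
$$|\hat q(y)-\hat q(y')|\leq C\,|y-y'|\,\br{y}^{-1}\qquad\text{for all }y,y'.$$
The main example is $q_x(y)=y-x$ with $x\notin\Z^3$. On $\ell^2(\Z^3)\otimes\C^N\otimes\C^2$ let $F$ be the operator of multiplication by $\sum_i\hat q_i(y)\sigma_i$, where $\sigma_i$ are the Pauli matrices. It is a self-adjoint unitary. We write $P$ also for $P\otimes 1$ and set
$$A=PFP,\qquad K=P-A^2=P[F,P]^*[F,P]P.$$
The polynomial
$$f(\lambda)=\tfrac12+\tfrac14(3\lambda-\lambda^3)$$
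satisfies $f(-\lambda)=1-f(\lambda)$ and differs on $[-1,1]$ from the indicator function $1_{(0,\infty)}$ by $O((1-\lambda^2)^2)$. If $[F,P]$ is in the fourth Schatten class we may therefore define
$$w(P,q)=\Tr_{\operatorname{ran}P}\big(f(A)-1_{(0,\infty)}(A)\big).$$
With the continuous function $g(\lambda)=(e^{2\pi if(\lambda)}-1)(1-\lambda^2)^{-2}$ we have
\begin{equation}\label{eq-det}
e^{2\pi iw(P,q)}=\det\nolimits_{\operatorname{ran}P}e^{2\pi if(A)}=\det\big(1+Kg(A)K\big).
\end{equation}

We correct $w$ by an absolutely convergent sum over triangles. Let $k_q(t)$ be the determinant of $\hat q(y_0),\hat q(y_1),\hat q(y_2)$, and let $\Omega_q(t)\in(-2\pi,2\pi)$ be the solid angle spanned by these vectors, taken with the sign of $k_q(t)$ and equal to $0$ if $k_q(t)=0$. For $q=q_x$ it is the solid angle $\Omega_x(t)$ under which $t$ is seen from $x$. If the three unit vectors have mutual distances at most $\delta$ then $|k_q(t)|\leq\delta^2$, and the classical formula
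$$\tan\frac{\Omega_q(t)}2=\frac{k_q(t)}{1+\hat q(y_0)\cdot\hat q(y_1)+\hat q(y_1)\cdot\hat q(y_2)+\hat q(y_2)\cdot\hat q(y_0)}$$
shows that $\frac12k_q(t)-\Omega_q(t)=O(\delta^4)$. For regular $q$ this gives
\begin{equation}\label{eq-solid}
|\tfrac12k_q(t)-\Omega_q(t)|\leq C\,|t|^4\br{y_0}^{-4}.
\end{equation}

\begin{definition}
For a localised projection $P$ and a regular $q$ let
$$\vartheta(P,q)=w(P,q)-\sum_tj(t)\big(\tfrac12k_q(t)-\Omega_q(t)\big)\in\R/\Z.$$
The \emph{local angle} of $P$ at $x$ is $\vartheta(x)=\vartheta(P,q_x)$.
\end{definition}

\begin{lemma}\label{lem-cont}
$\vartheta(P,q)$ is almost surely well defined. Suppose that $P_m\to P$ and that the $q_m$ are regular with a common constant and converge pointwise to $q$. Then $w(P_m,q_m)\to w(P,q)$ in $\R/\Z$, in probability. The same holds for $\vartheta$ if, for each $y$, $q_m(y)=q(y)$ for large $m$.
\end{lemma}
\begin{proof}
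Splitting an operator $B$ into its diagonals we obtain for its fourth Schatten norm
$$\EM\|B\|_4\leq C\sum_v\Big(\sum_y\EM\|B(y,y+v)\|^4\Big)^{1/4}.$$
For $B=[F,P]$ we have $\EM\|B(y,y+v)\|^4\leq C_n\br{y}^{-4}\br{v}^{-n}$, so the right hand side is finite. The sum over triangles converges absolutely in $L^1(\Xi)$ by \eqref{eq-solid}. The same bounds show, by dominated convergence, that $\EM\|[F_m,P_m]-[F,P]\|_4\to0$ and, under the last assumption, that the sums over triangles converge in $L^1(\Xi)$.

Any subsequence has a further subsequence along which, almost surely, the commutators converge in $\|\cdot\|_4$ and all entries of $P_m$ converge. Projections which converge weakly to a projection converge strongly. Hence $A_m\to A$ and $g(A_m)\to g(A)$ strongly, while $K_m\to K$ in Hilbert-Schmidt norm. Therefore $K_mg(A_m)K_m\to Kg(A)K$ in trace norm, and \eqref{eq-det} gives the claim.
\end{proof}

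\subsection{The gradient of the local angle}
The polynomial $f$ is chosen so that $\Tr f(A)$ is, formally, a sum over the Hall current. This becomes exact for differences.

\begin{lemma}\label{lem-finite}
Let $P,P'$ be localised and suppose that $\sum_{y,y'}\|(P'-P)(y,y')\|<\infty$ almost surely. Let $q,q'$ be regular and equal outside a finite set. Then
$$\vartheta(P',q')-\vartheta(P,q)\equiv\sum_t\big(j'(t)\Omega_{q'}(t)-j(t)\Omega_q(t)\big).$$
\end{lemma}
\begin{proof}
The operator $f(A)$ on the range of $P$, extended by zero, is $\frac12P+\frac14(3A-A^3)$. It differs from its primed counterpart by a trace class operator. So the projections $1_{(0,\infty)}(A')$ and $1_{(0,\infty)}(A)$ have a trace class difference too, and the trace of such a difference is an integer \cite{ASS}. For the same reason the trace of $\frac12(P'-P)\otimes1$ is an integer. Furthermore $\Tr(A'-A)=0$, as the Pauli matrices are traceless. By cyclicity of the trace we arrive at
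$$w(P',q')-w(P,q)\equiv-\tfrac14\Tr\big((P'F')^3-(PF)^3\big).$$
We write the last trace as a sum over triangles. It converges absolutely, because after telescoping each term contains a factor $P'-P$ or $F'-F$, and $\sum_{y'}\|P(y,y')\|^2\leq N$. The trace over $\C^2$ of $F(y_1)F(y_2)F(y_0)$ is $2ik_q(t)$. This is antisymmetric, so that of $\tr(P(y_0,y_1)P(y_1,y_2)P(y_2,y_0))$ only the antisymmetric part $ij(t)$ contributes. Thus $w(P',q')-w(P,q)\equiv\frac12\sum_t(j'k_{q'}-jk_q)$, which is the claim.
\end{proof}

\begin{prop}\label{prop-grad}
Let $P$ be localised. Then almost surely
$$\vartheta(x')-\vartheta(x)\equiv J(x,x').$$
\end{prop}
\begin{proof}
Let $v=x'-x\neq0$. Choose a Lipschitz function $\chi:\R^3\to[0,1]$ of compact support which is $1$ on the unit ball, and set
$$q_m(y)=y-x-\chi(y/m)\,v.$$
The $q_m$ are regular with a common constant. Each of them equals $q_x$ outside a finite set, and equals $q_{x'}$ for $|y|\leq m$. By Lemmas~\ref{lem-cont} and \ref{lem-finite}, $\vartheta(x')-\vartheta(x)$ is the limit in probability of
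\begin{equation}\label{eq-sum}
\sum_tj(t)\big(\Omega_{q_m}(t)-\Omega_{q_x}(t)\big).
\end{equation}

Let $q$ be $q_x$ or $q_m$. By general position the simplex $q(t)$ with vertices $q(y_0)$, $q(y_1)$, $q(y_2)$ avoids the origin, and its edges avoid the line $\R v$. Let $\alpha_q(y,y')$ be the signed solid angle spanned by $-v,q(y),q(y')$, and let $\nu_q(t)$ be the intersection number of $q(t)$ with the ray $\R_+v$. The total solid angle of a closed surface is $4\pi$ times its intersection number with this ray. We apply this to the boundary of the tetrahedron with base $q(t)$ and apex $-v$. Its three lateral faces meet $\R v$ only in the apex, so
$$\Omega_q(t)=\alpha_q(y_0,y_1)+\alpha_q(y_1,y_2)+\alpha_q(y_2,y_0)+4\pi\nu_q(t).$$
The function $\alpha_{q_m}-\alpha_{q_x}$ is supported on edges with an endpoint in a finite set. By \eqref{eq-cycle}, the sum \eqref{eq-sum} therefore equals $4\pi\sum_tj(t)(\nu_{q_m}(t)-\nu_{q_x}(t))$.

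Now $q_m(t)$ is obtained from $q_x(t)$ by moving the vertices parallel to $v$. If $q_x(t)$ meets $\R v$ in $sv$, then $q_m(t)$ meets it in $(s-\bar\chi)v$, with the same orientation, where $\bar\chi$ is a convex combination of the numbers $\chi(y_i/m)$. If $q_x(t)$ misses the line then so does $q_m(t)$. Hence $\nu_{q_x}(t)-\nu_{q_m}(t)$ is bounded in modulus by $|\iota(t,[x,x'])|$, and is equal to $\iota(t,[x,x'])$ for large $m$. By dominated convergence \eqref{eq-sum} tends to $J(x,x')$.
\end{proof}

\section{The axion angle}\label{sec-angle}

\subsection{General construction}
A circle valued random function has no mean. Prop.~\ref{prop-grad} provides real valued increments for $\vartheta$, and we now integrate them. Let $Q_R=[-R,R]^3$ for positive integers $R$.

\begin{lemma}\label{lem-pot}
Let $P$ be admissible. There is a stationary real function $\varphi\in L^2(\Xi\times Q)$ such that $\varphi(x')-\varphi(x)=J(x,x')$, $\EM\int_Q\varphi=0$, and
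$$\EM\Big|\frac1{|Q_R|}\int_{Q_R}\varphi(x)\,dx\Big|^2\leq\frac CR.$$
The constant $C$ depends only on $N$ and the constants in \eqref{eq-loc} and \emph{(A1)}.
\end{lemma}
\begin{proof}
Let $b_i=\int_QJ(x,x+e_i)\,dx$, and let $U_i$ be the unitary operator on $L^2(\Xi)$ induced by $\tau_{e_i}$. By Lemma~\ref{lem-J} and (A2),
$$\EM\, b_i=0,\qquad (U_i-1)b_l=(U_l-1)b_i.$$
The variable $b_i$ is a linear combination, with bounded coefficients, of the $j(t)$ with $|y_0|\leq|t|+3$. Taking the geometric mean of (A1) and of the bounds on $\EM|j(t)|$ and $\EM|j(t')|$, we get
$$|\Cov(j(t),j(t'+v))|\leq C_n|t|^{-n}|t'|^{-n}\br{y_0-y_0'-v}^{-n}.$$
Hence $\sum_v|\Cov(b_i,b_i\circ\tau_v)|\leq C$. So the spectral measure of $b_i$ with respect to $(U_1,U_2,U_3)$ has a bounded density on $[-\pi,\pi]^3$. The functions
$$\mu_i(k)=\frac{e^{-ik_i}-1}{\sum_l|e^{ik_l}-1|^2}$$
are $O(|k|^{-1})$ and therefore square integrable; here we use that the dimension is three. It follows that $\psi=\sum_i\mu_i(U)b_i$ belongs to $L^2(\Xi)$. It is real, has mean zero, and satisfies $(U_i-1)\psi=b_i$. We set
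$$\varphi(x')=\psi+\int_QJ(x,x')\,dx.$$
By Lemma~\ref{lem-J} this function is stationary and has the required increments, and $\int_Q\varphi=\psi$.

The mean of $\varphi$ over $Q_R$ is $D_R(U)\psi$, where $D_R(k)$ is the mean of $e^{ik\cdot v}$ over $(2R)^3$ lattice points. We have $|D_R|\leq1$ and $\int|D_R|^2\leq CR^{-3}$. The second moment is thus at most
$$C\int|D_R(k)|^2\frac{dk}{|k|^2}\leq C\int_{|k|\leq1/R}\frac{dk}{|k|^2}+CR^2\int|D_R|^2\leq\frac CR.\qedhere$$
\end{proof}

\begin{theorem}\label{thm-angle}
Let $P$ be admissible. There is a non-random $\Theta(P)\in\R/\Z$ such that, almost surely and for almost all $x$,
$$\vartheta(x)\equiv\Theta(P)+\varphi(x).$$
The quantity
$$\Theta_R(P)=\vartheta(x)+\frac1{|Q_R|}\int_{Q_R}J(x,x')\,dx',$$
which is computed from a single sample, satisfies $\EM\operatorname{dist}(\Theta_R(P),\Theta(P))^2\leq C/R$, with $C$ as in Lemma~\ref{lem-pot}.
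\end{theorem}
\begin{proof}
By Prop.~\ref{prop-grad} and Fubini's theorem, $\vartheta-\varphi$ is almost surely constant almost everywhere on $\R^3$. As both functions are stationary, the constant is a $\tau$-invariant random variable, and by ergodicity it is not random. Finally $\Theta_R(P)-\Theta(P)$ is the mean of $\varphi$ over $Q_R$.
\end{proof}

We call $\Theta(P)$ the \emph{axion angle} of $P$.

\subsection{Continuity and symmetries}

\begin{prop}\label{prop-prop}
The axion angle of admissible projections has the following properties.
\begin{enumerate}
\item It depends only on the law of $P$, is additive under direct sums, is unchanged under conjugation by random on-site unitaries, and vanishes if $P$ is on-site.
\item If $P_m\to P$ and \emph{(A1)} holds with common constants, then $\Theta(P_m)\to\Theta(P)$.
\item If $P$ has a symmetry on average of sign $-1$, then $\Theta(P)\in\{0,\frac12\}$.
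\item If $P$ has an exact anti-unitary on-site symmetry $T$, then almost surely
$$\Theta(P)\equiv\tfrac12\dim\ker\big(PFP|_{\operatorname{ran}P}\big),$$
where $F$ is defined by $q_x$ for any $x\notin\Z^3$. If moreover $T^2=1$ then $\Theta(P)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The law of $\Theta_R(P)$ is determined by that of $P$, and $\vartheta$ and $J$ have the remaining properties.

(2) For fixed $R$ we have $\Theta_R(P_m)\to\Theta_R(P)$ in probability, by Lemma~\ref{lem-cont} and dominated convergence. The error in Theorem~\ref{thm-angle} is uniform in $m$.

(3) Let $W$ be a symmetry operation and $P'=WPW^{-1}$. Then $j'(ot+a)=\pm j(t)$, with the minus sign if $W$ is anti-unitary. The quantities $k$, $\Omega$ and $\iota$ are multiplied by $\det o$ when $y\mapsto oy+a$ is applied to all of their arguments. The rotation $(\det o)\,o$ of the Pauli matrices is implemented by a unitary on $\C^2$, and $\sigma_i\mapsto-\sigma_i$ is implemented by an anti-unitary $\Sigma$ with $\Sigma^2=-1$. Hence the operator $A$ for $P'$ at $ox+a$ is unitarily or anti-unitarily equivalent to $\epsilon(W)$ times the operator $A$ for $P$ at $x$. Since $f(-\lambda)=1-f(\lambda)$ we obtain
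$$\vartheta'(ox+a)=\epsilon(W)\vartheta(x),\qquad J'(ox+a,ox'+a)=\epsilon(W)J(x,x').$$
So $\Theta_R(P')$ tends to $\epsilon(W)\Theta(P)$ in probability. If $P'$ has the law of $P$ it also tends to $\Theta(P)$.

(4) Here $j=0$, so $\varphi=0$ and $\vartheta=w$. The anti-unitary $T\otimes\Sigma$ anticommutes with $A$. The contributions of the eigenvalues $\lambda$ and $-\lambda$ to \eqref{eq-det} thus cancel, and each zero mode contributes $-1$. This proves the formula for almost all $x$, and it extends to any $x\notin\Z^3$ by Lemma~\ref{lem-cont}. If $T^2=1$ then $(T\otimes\Sigma)^2=-1$, and the kernel has even dimension.
\end{proof}

For $T^2=-1$ the parity of the kernel in (4) is the strong $\Z_2$-index of a disordered three-dimensional insulator \cite{GSB,KK}. Unlike $\Theta$, this parity has no stability once $T$ ceases to be exact, because zero modes are then no longer tied to $0$.

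\subsection{Relation to the odd torsion valued pairing}
Fix $c>0$ and let $\Aa$ be the Banach algebra of covariant operators for which $\sum_ve^{c|v|}\operatorname{ess\,sup}_\omega\|B_\omega(0,v)\|$ is finite. It carries the trace $\Tt(B)=\EM\tr B(0,0)$, and we write $\partial_lB=-i[X_l,B]$. By the Combes-Thomas estimate, the Fermi projections of a differentiable path of bounded finite range Hamiltonians with a spectral gap form a differentiable path in $\Aa$, if $c$ is small.

\begin{prop}\label{prop-var}
Let $P_s$, $s\in[0,1]$, be a $C^1$-path of admissible projections in $\Aa$. Then
$$\Theta(P_1)-\Theta(P_0)\equiv2\pi\int_0^1\sum_{l,m,n}\varepsilon^{lmn}\,\Tt\big([\dot P,P]\,\partial_lP\,\partial_mP\,\partial_nP\big)\,ds .$$
\end{prop}
\begin{proof}
Consider first any path with $\dot P=[G,P]$, where $G^*=-G$ and the kernels of $G$ and $P$ decay exponentially. For a tetrahedron $\Delta=(y_0,y_1,y_2,y_3)$ let
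$$p(\Delta)=\Img\tr\big(G(y_0,y_1)P(y_1,y_2)P(y_2,y_3)P(y_3,y_0)\big).$$
Let $a$ be a bounded antisymmetric function on triangles. Suppose that $G$ has finite support, or that $a$ is supported on triangles which meet a bounded set. Then
\begin{equation}\label{eq-trans}
\sum_t\frac{dj(t)}{ds}\,a(t)=3\sum_\Delta p(\Delta)\big(a(y_0,y_2,y_3)-a(y_1,y_2,y_3)\big)=-3\sum_\Delta p(\Delta)\,a(\partial\Delta).
\end{equation}
The first equality follows by inserting $\dot P=GP-PG$. The second holds because the two remaining faces contribute $\sum_\Delta p(\Delta)(a(y_0,y_1,y_3)-a(y_0,y_1,y_2))$, which vanishes by $P^2=P$.

Now let $G=[\dot P,P]$. The number $\Omega_x(\partial\Delta)$ is $\pm4\pi$ if $x$ lies in $\Delta$, according to the orientation of $\Delta$, and is $0$ otherwise. So
$$r_s(x)=-3\sum_\Delta p(\Delta)\,\Omega_x(\partial\Delta)$$
is bounded and stationary. The function $a=-4\pi\iota(\cdot,[x,x'])$ has $a(\partial\Delta)=\Omega_{x'}(\partial\Delta)-\Omega_x(\partial\Delta)$, and \eqref{eq-trans} gives
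$$J_1(x,x')-J_0(x,x')=\int_0^1\big(r_s(x')-r_s(x)\big)\,ds.$$
Next, let $P_s^{(m)}$ be obtained from $P_0$ by the flow whose generator is the compression of $G$ to the ball of radius $m$. By the Dyson series the kernel of $P^{(m)}_s$ decays exponentially, uniformly in $m$, and converges to that of $P_s$. The kernel of $P^{(m)}_s-P_0$ is summable. We apply Lemma~\ref{lem-finite} and \eqref{eq-trans} with $a=\Omega_x$ to this flow, and let $m\to\infty$ using Lemma~\ref{lem-cont}. This yields $\vartheta_1(x)-\vartheta_0(x)\equiv\int_0^1r_s(x)\,ds$.

Consequently $\Theta_R(P_1)-\Theta_R(P_0)$ is the mean of $\int_0^1r_s\,ds$ over $Q_R$. By the ergodic theorem it tends to the integral over $s$ of
$$\EM\int_Qr_s(x)\,dx=-2\pi\sum_{\Delta:\,y_0=0}\EM\,p(\Delta)\det(y_1,y_2,y_3).$$
The sum on the right is the imaginary part of $\sum\varepsilon^{lmn}\Tt(G[X_l,P][X_m,P][X_n,P])$. As $[X_l,P]=i\partial_lP$, and as the integrand in the statement is real, the claim follows.
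\end{proof}

The integrand is the second Chern form on the product of the interval with the non-commutative Brillouin zone. Up to normalisation it is the differential of the magneto-electric response in \cite{LP13}, and its integral along a path which starts at a trivial insulator is the expression defining the odd torsion valued pairing in \cite{Kel}. In particular, for a crystal $2\pi\Theta$ is, up to the sign convention, the Chern-Simons angle of \cite{QHZ,EMV}.

\section{The bulk boundary correspondence}\label{sec-bb}

In this section we assume that the subgroup $\Z^2=\Z^2\times\{0\}$ still acts ergodically on $\Xi$. We write $z(y)$ for the third coordinate of $y$.

\begin{definition}\label{def-term}
A \emph{termination} of a covariant projection $P$ is a $\Z^2$-covariant random projection $\hat P$ such that $\hat P\,\Pi_y=0$ if $z(y)<0$ and, for all $n$,
$$\EM\|(\hat P-P)\Pi_y\|\leq C_n\br{z(y)}^{-n}\qquad\text{if }z(y)\geq0.$$
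\end{definition}

We mark the quantities associated to $\hat P$ with a hat. If $P$ is admissible and $\hat P$ is localised then, for all $n$,
\begin{equation}\label{eq-depth}
\EM|\hat\jmath(t)-j(t)|\leq C_n|t|^{-n}\br{z(y_0)}^{-n}\qquad\text{if }z(y_0)\geq0.
\end{equation}
Indeed, for $|t|\geq z(y_0)/2$ this follows from \eqref{eq-loc}, and otherwise all vertices lie at depth at least $z(y_0)/2$ and we combine \eqref{eq-loc} with Def.~\ref{def-term}. Because of (A2), the \emph{surface Hall conductance}
$$\sigma(\hat P)=\sum_{m\geq0}\EM\,\hat c_3(me_3)=2\pi i\sum_{m\geq0}\EM\tr\big(\hat P[[X_1,\hat P],[X_2,\hat P]]\big)(me_3,me_3)$$
is then given by an absolutely convergent series.

\begin{theorem}\label{thm-bb}
Let $P$ be admissible and let $\hat P$ be a localised termination of $P$. Then
$$\sigma(\hat P)\equiv\Theta(P).$$
\end{theorem}
\begin{proof}
The current $\hat\jmath$ is supported on triangles in the half space $z\geq0$. So $\hat\varphi(x)=\hat J(x_-,x)$ does not depend on the choice of a point $x_-$ with $z(x_-)<0$, and $\hat\varphi$ is $\Z^2$-stationary. By Prop.~\ref{prop-grad} we have $\hat\vartheta(x)-\hat\varphi(x)\equiv\hat\vartheta(x_--me_3)$ for all $m\geq0$. The translates of $\hat P$ by $me_3$ tend to the zero projection, so the right hand side tends to $0$ by Lemma~\ref{lem-cont}. Hence $\hat\vartheta\equiv\hat\varphi$, and by Theorem~\ref{thm-angle}
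\begin{equation}\label{eq-diff}
\hat\vartheta-\vartheta\equiv\hat\varphi-\varphi-\Theta(P).
\end{equation}

Let $d_m$ be the integral of $\hat\varphi-\varphi$ over the cube $Q+me_3$. The increments of $\hat\varphi-\varphi$ are given by $\hat J-J$. By \eqref{eq-depth} and \eqref{eq-loc}, the following therefore tend to zero in $L^1$ faster than any power of $1/m$: the difference $d_{m+1}-d_m$, the differences $d_m\circ\tau_{e_i}-d_m$ for $i=1,2$, and the function $\hat\varphi-\varphi-d_m$ on $\Xi\times(Q+me_3)$. Thus $d_m$ converges in $L^1(\Xi)$ to a $\Z^2$-invariant limit $d$, which is constant by ergodicity.

The translates of $\hat P_{\tau_{-me_3}\omega}$ by $-me_3$ tend to $P_\omega$. By Lemma~\ref{lem-cont}, the left hand side of \eqref{eq-diff} at $x+me_3$ tends to $0$ in probability. We conclude that $\Theta(P)\equiv d$.

It remains to identify $d$. Since $\varphi$ has mean zero, $d$ is the limit of $\EM\int_{Q+me_3}\hat\varphi$. We compute $\hat\varphi(x)$ along the vertical ray below $x$ and use $\Z^2$-covariance to obtain
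$$\EM\int_{Q+me_3}\hat\varphi=-4\pi\sum_{t:\,y_0\in\Z e_3}\EM\,\hat\jmath(t)\,S_3(t)\,\beta_m(t).$$
Here $\beta_m(t)$ is the mean over the simplex $t$ of the function $\beta(z-m)$, where $\beta(u)$ is $1$ for $u\leq0$, $1-u$ for $0\leq u\leq1$, and $0$ for $u\geq1$. If we replace $\beta_m(t)$ by $\beta(z(y_0)-m)$ we get the $m$-th partial sum of the series for $\sigma(\hat P)$.

The two weights differ only for triangles with $|z(y_0)-m|\leq|t|$. By \eqref{eq-depth} we may thus replace $\hat\jmath$ by $j$ in the difference, with an error which tends to $0$. Now we use $\Z^3$-covariance and the identity $\sum_{l\in\Z}(\beta(u+l)-\beta(l))=-u$. This gives
$$d-\sigma(\hat P)=4\pi\sum_{t:\,y_0=0}\EM\,j(t)\,S_3(t)\,z(\bar y-y_0),$$
where $\bar y$ is the barycentre of $t$. The summand is translation invariant and $j(t)S_3(t)$ is invariant under cyclic permutations. So the sum is unchanged if $\bar y-y_0$ is replaced by $\bar y-y_1$ or $\bar y-y_2$. These three vectors add up to zero, hence $d=\sigma(\hat P)$.
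\end{proof}

\section{Explicit calculations for periodic models}\label{sec-periodic}

On $\C^4=\C^2\otimes\C^2$ consider the anticommuting self-adjoint unitaries
$$\gamma_0=\sigma_3\otimes1,\qquad\gamma_i=\sigma_1\otimes\sigma_i\quad(i=1,2,3),\qquad\gamma_4=\sigma_2\otimes1.$$
Let $\Cc$ be complex conjugation in position space and $T=(1\otimes i\sigma_2)\,\Cc$. Then $T^2=-1$, and $T$ commutes with $\gamma_0$ and anticommutes with $\gamma_1,\dots,\gamma_4$. As in \cite{Kel} we consider the $T$-invariant Hamiltonians
\begin{equation}\label{eq-ham}
h(k)=\sum_{i=1}^3\gamma_i\sin k_i+\gamma_0\,m(k),
\end{equation}
where $m$ is an even real trigonometric polynomial without zeros in $\{0,\pi\}^3$, and the integer
$$I(m)=\frac12\sum_{k\in\{0,\pi\}^3}\sgn m(k)\prod_{i=1}^3\cos k_i.$$
The Fermi projection $P=1_{(-\infty,0)}(h)$ has an exponentially decaying kernel and $j=0$, so it is admissible.

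\begin{prop}\label{prop-bott}
$\Theta(P)\equiv\frac12I(m)$.
\end{prop}
\begin{proof}
Let $u=(1,1,1)$ and $x=u/2$. The inversion $(W\psi)(y)=\gamma_0\psi(u-y)$ is a self-adjoint unitary which commutes with $P$ and anticommutes with $F$, hence with $A$. On the range of $P$, the dimension of $\ker A$ has the parity of the trace of $W$ on $\ker A$. This trace equals $\Tr(WK^2)$, because $W$ has trace zero on the eigenspaces of $A^2$ with eigenvalue in $(0,1)$.

We expand $K^2=P-2A^2+A^4$ and sum the diagonal entries. Since $W$ connects $y$ to $u-y$ and the kernels decay exponentially, each of the three sums converges absolutely and may be rearranged cyclically. The last two vanish, as $WA=-AW$. By Poisson summation,
$$\Tr(WK^2)=2\sum_y\tr\big(\gamma_0P(u-y,y)\big)=\frac28\sum_{k\in\{0,\pi\}^3}e^{ik\cdot u}\tr\big(\gamma_0P(k)\big).$$
At these momenta $\tr(\gamma_0P(k))=-2\sgn m(k)$. So the result is $-I(m)$, and Prop.~\ref{prop-prop}(4) applies.
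\end{proof}

This is the value which the odd torsion valued pairing takes on these models \cite{Kel}. The choice $m(k)=\cos k_1+\cos k_2+\cos k_3-2$ gives the \emph{Bott Hamiltonian} $h_B$, for which $I(m)=1$ and $\Theta=\frac12$.

\section{Tight binding models with independent disorder}\label{sec-disorder}

\subsection{The mobility gap}
By a \emph{tight binding model} we mean a random self-adjoint operator $H$ such that, for some $r$ and $M$, $H(y,y')=0$ if $|y-y'|>r$, $\|H(y,y')\|\leq M$ if $y\neq y'$, and $\EM\|H(y,y)\|\leq M$. The on-site terms may be unbounded. We put the Fermi level at $0$ and write $P=1_{(-\infty,0)}(H)$ and $G(\eta)=(H-i\eta)^{-1}$. We say that $H$ has a \emph{mobility gap} if the fractional moment bound \cite{AM}
\begin{equation}\label{eq-FM}
\sup_{\eta\neq0}\EM\|G(\eta)(y,y')\|^s\leq Ce^{-c|y-y'|}
\end{equation}
holds for some $s\in(0,1)$ and $C,c>0$. By the Combes-Thomas estimate this includes the case of a spectral gap.

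\begin{definition}
Let $(\Xi,\PM)$ be the product over $\Z^3$ of copies of one probability space, with the shift action. An \emph{insulator with independent disorder} is a covariant tight binding model with a mobility gap such that $H_\omega(y,y')$ depends only on the coordinates $\omega_u$ with $|u-y|\leq r$. A \emph{deformation} is a family of such insulators, parametrised by an interval, with common constants $r,M,s,C,c$, whose kernel entries are continuous in probability.
\end{definition}

That \eqref{eq-FM} implies \eqref{eq-loc} is due to Aizenman and Graf \cite{AG}. We need a variant which compares two models, of which only one has a mobility gap.

\begin{lemma}\label{lem-compare}
Let $H,H'$ be tight binding models and suppose that $H$ satisfies \eqref{eq-FM}. Let $V=H'-H$ and
$$\varepsilon_y=\sum_ue^{-c|u-y|/2}\big(\EM\|V\Pi_u\|^s\big)^{1/2}.$$
Then $\EM\|(P'-P)\Pi_y\|\leq C'\varepsilon_y^s$, where $C'$ depends only on $r,M,s,C,c$.
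\end{lemma}
\begin{proof}
The resolvent identity and $\|G\|,\|G'\|\leq|\eta|^{-1}$ give
$$|\eta|\,\|(G'-G)(\eta)\Pi_y\|\leq\min\Big(2,\sum_u\|V\Pi_u\|\,\|G(\eta)(u,y)\|\Big)\leq2\sum_u\|V\Pi_u\|^{\frac s2}\|G(\eta)(u,y)\|^{\frac s2}.$$
By the Cauchy-Schwarz inequality the expectation is $O(\varepsilon_y)$. Furthermore $|\eta|\,\|G(\eta)\Pi_y\|\leq1$, so
$$\EM\,|\eta|\,\|G(\eta)\Pi_y\|\leq|\eta|^s\sum_u\EM\|G(\eta)(u,y)\|^s=O(|\eta|^s).$$
For $0<\delta<1$ let
$$g_\delta(\lambda)=\frac1\pi\int_{\delta<|\eta|<1/\delta}\frac{d\eta}{\lambda-i\eta}.$$
With $\sgn0=1$ we have $|\sgn\lambda-g_\delta(\lambda)|\leq\delta|\lambda-i\delta|^{-1}+\delta|\lambda|$. The two estimates above, together with $\EM\|H'\Pi_y\|=O(1)$, therefore show that
$$\EM\|(\sgn H'-g_\delta(H'))\Pi_y\|=O(\delta^s+\varepsilon_y),$$
and likewise for $H$. They also show that $\EM\|(g_\delta(H')-g_\delta(H))\Pi_y\|=O(\varepsilon_y\log\delta^{-1})$. If $0<\varepsilon_y<\frac12$ we choose $\delta=\varepsilon_y$. If $\varepsilon_y=0$ then $V=0$, and for $\varepsilon_y\geq\frac12$ the claim is trivial.
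\end{proof}

A \emph{half space model} for a covariant $H$ is a $\Z^2$-covariant tight binding model $\hat H$ on $z\geq0$ whose kernel agrees with that of $H$ beyond some fixed depth. Apart from this the boundary terms are arbitrary; in particular they may be large and random. We extend $\hat H$ by the identity to $z<0$.

\begin{prop}\label{prop-hyp}
The Fermi projection of an insulator with independent disorder is localised and satisfies \emph{(A1)}. Along a deformation the constants are uniform and the kernel of $P$ is continuous in probability. The Fermi projection $\hat P$ of any half space model is a termination of $P$.
\end{prop}
\begin{proof}
Let $H'$ be the compression of $H$ to a ball $B$. By Lemma~\ref{lem-compare}, $\EM\|(P'-P)\Pi_y\|$ is exponentially small in the distance from $y$ to the complement of $B$. As $P'$ is supported in $B$, this proves \eqref{eq-loc} with exponential decay.

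Let $B$ have centre $y_0$ and radius $L$. If $|t|\leq L/2$ then $\EM|j(t)-j'(t)|$ is exponentially small in $L$, and otherwise $\EM|j(t)|$ is. So $j(t)$ is exponentially close in $L^1$ to a bounded function of the $\omega_u$ with $|u-y_0|\leq L+r$. By independence this gives (A1).

Along a deformation $\EM\|V\Pi_u\|^s$ tends to zero with the distance of the parameters, since $s<1$ and the first moments are bounded. For $H'=\hat H$ the number $\varepsilon_y$ decays exponentially in $z(y)$. In both cases Lemma~\ref{lem-compare} gives the claim.
\end{proof}

The first paragraph of this proof does not use covariance. It shows that $\hat P$ is localised whenever $\hat H$ has a mobility gap.

\subsection{Statistical topological insulators}
We write $\Theta(H)$ for the angle of the Fermi projection.

\begin{theorem}\label{thm-main}
For insulators with independent disorder and vanishing Hall conductivity, the angle $\Theta(H)\in\R/\Z$ is defined and is continuous along deformations. If the Fermi projection $\hat P$ of a half space model is localised then $\sigma(\hat P)\equiv\Theta(H)$.

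Let $W$ be a symmetry operation of sign $-1$, and suppose that $W$ is a symmetry on average of $H$. If $W$ is time reversal, the Hall conductivity vanishes automatically.
\begin{enumerate}
\item $\Theta(H)\in\{0,\frac12\}$, and this value is constant along deformations through such insulators.
\item If $W$ is an exact time reversal symmetry with $W^2=-1$, then $2\Theta(H)$ is the strong $\Z_2$-index.
\item If $\Theta(H)=\frac12$, every localised surface has $\sigma\in\frac12+\Z$.
\item If $\Theta(H)=\frac12$ and $W$ preserves the coordinate $z$, then no half space model which has $W$ as a symmetry on average has a localised Fermi projection. In particular it has neither a spectral gap nor a mobility gap at the Fermi level.
\end{enumerate}
\end{theorem}
\begin{proof}
The shifts in $\Z^2$ act ergodically on a product space. So everything except (4) follows from Prop.~\ref{prop-hyp}, Prop.~\ref{prop-prop} and Theorem~\ref{thm-bb}. For (4), suppose that $\hat P$ is localised. Conjugation by $W$ multiplies $\hat\jmath(t)S_3(t)$ by $\epsilon(W)=-1$ and preserves the layers. As it also preserves the law of $\hat P$, we get $\sigma(\hat P)=0$. This contradicts (3).
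\end{proof}

If \eqref{eq-FM} holds for $H-\mu$ uniformly for $\mu$ in an interval around $0$, then varying $\mu$ is a deformation. The conclusion of (4) then holds at every energy of that interval.

\subsection{A model with magnetic disorder}
Let $H_\lambda=h_B+\lambda V$, where $V$ is diagonal in the standard basis of $\ell^2(\Z^3)\otimes\C^4$ and has independent standard Gaussian entries. For $\lambda>0$ the spectrum is almost surely all of $\R$. The two members of a Kramers pair see different potentials, so $T$ is broken in almost every sample. But $T$ permutes the basis vectors up to signs, so it is a symmetry on average.

\begin{prop}\label{prop-gauss}
There are $0<\lambda_0<\lambda_1$ such that $H_\lambda$ has a mobility gap with $\Theta=\frac12$ for $0\leq\lambda\leq\lambda_0$, and a mobility gap with $\Theta=0$ for $\lambda\geq\lambda_1$. The bound \eqref{eq-FM} does not hold uniformly in $\lambda\in[\lambda_0,\lambda_1]$.
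\end{prop}
\begin{proof}
For small $\lambda$ we recall Aizenman's argument \cite{Aiz}, with $s=\frac12$. Let $a,b,b'$ denote basis vectors and $G_0$ the resolvent of $h_B$. As a function of the entry $v_b$ of $V$, the matrix element $G(b,b')$ has the form $\alpha/(v_b-\beta)$. The ratio of $\EM|v|^s|v-\beta|^{-s}$ to $\EM|v-\beta|^{-s}$ is continuous in $\beta\in\C$ and has a finite limit at infinity, so it is bounded by some $D$. From $G=G_0-\lambda G_0VG$ we get
$$\EM|G(a,b')|^s\leq|G_0(a,b')|^s+D\lambda^s\sum_b|G_0(a,b)|^s\,\EM|G(b,b')|^s.$$
Since $G_0$ decays exponentially, uniformly in $\eta$, iteration yields \eqref{eq-FM} uniformly for $\lambda\leq\lambda_0$. Hence $\Theta(H_\lambda)=\Theta(h_B)=\frac12$.

For large $\lambda_1$ the operators $V+\lambda^{-1}h_B$, $\lambda\in[\lambda_1,\infty]$, satisfy \eqref{eq-FM} uniformly, by localisation at strong disorder \cite{AM}. They form a deformation which ends at an on-site model, so $\Theta=0$. The last claim now follows from Theorem~\ref{thm-main}(1).
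\end{proof}

For $\lambda\leq\lambda_0$, Theorem~\ref{thm-main}(4) applies for instance to the compression of $H_\lambda$ to the half space. The last claim of the proposition is a delocalisation statement for the bulk, in a model which has neither an exact symmetry nor a non-zero Chern number.

\subsection{The Kane-Mele invariant and the weak invariants}
Call two periodic gapped finite range Hamiltonians \emph{stably equivalent} if, after adding constant invertible on-site Hamiltonians, they are homotopic among such Hamiltonians. In three dimensions and with exact time reversal, $T^2=-1$, the stable equivalence classes form the group $\Z_2^4$ \cite{FKM,Kit09}. It is generated by $h_B$ and by the stacks, along the three coordinate axes, of the two-dimensional model
$$h_0(k)=\gamma_1\sin k_1+\gamma_2\sin k_2+\gamma_0(\cos k_1+\cos k_2-1),$$
which has non-trivial Kane-Mele invariant.

\begin{theorem}\label{thm-collapse}
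The two-dimensional model $h_0$ can be deformed to a constant on-site model through insulators with independent disorder which have a spectral gap and have $T$ as a symmetry on average.

Two three-dimensional crystals with exact time reversal symmetry, $T^2=-1$, are stably connected by a deformation with $T$ as a symmetry on average if and only if they have the same angle $\Theta$.
\end{theorem}
\begin{proof}
The matrix $\Gamma=\gamma_3\gamma_4$ satisfies $\Gamma^*=-\Gamma$ and $\Gamma^2=-1$. It commutes with $T,\gamma_0,\gamma_1,\gamma_2$ and anticommutes with $\gamma_3$. Let the $\alpha_y$ be independent and uniformly distributed on $[0,2\pi]$, and let $g_u$ be the on-site unitary with entries $e^{u\alpha_y\Gamma}$. The path $g_uh_0g_u^*$, $u\in[0,1]$, is gapped and has $T$ as an exact symmetry. We continue it by $g_1h_ug_1^*$, $u\in[0,1]$, where
$$h_u=(1-u)h_0-u\gamma_0+u(1-u)\gamma_3.$$
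Since $\gamma_3$ anticommutes with the other terms, $h_u$ is invertible for all $u$. We have $Th_uT^{-1}=\Gamma h_u\Gamma^*$, and therefore
$$T\,g_1h_ug_1^*\,T^{-1}=(g_1\Gamma)\,h_u\,(g_1\Gamma)^*.$$
As $\Gamma=e^{\pi\Gamma/2}$, the operator $g_1\Gamma$ has the same law as $g_1$. So $T$ is a symmetry on average along the whole path, which ends at $-\gamma_0$.

The same path trivialises the three stacks. Every crystal is thus stably connected to $h_B$ or to an on-site model. These two cases are distinguished by $\Theta$, by Prop.~\ref{prop-bott} and Theorem~\ref{thm-main}(1).
\end{proof}

This does not contradict the stability of the weak phases found in \cite{RKS}, where time reversal is exact and it is translation invariance which holds on average.

\subsection{A phase without a symmetric representative}
Symmetry on average can also create phases. This was proposed in \cite{Chen} for the product of a fourfold rotation with time reversal. We obtain an example for complex conjugation $\Cc$, that is, for time reversal with square $+1$.

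\begin{prop}\label{prop-intr}
There is an insulator with independent disorder which has $\Cc$ as a symmetry on average and cannot be deformed, keeping this symmetry on average, into any insulator with $\Cc$ as an exact symmetry, even after adding on-site bands.
\end{prop}
\begin{proof}
Let $g$ be an on-site unitary whose entries are independent and Haar distributed in $U(4)$, and let $H=gh_Bg^*$. With $v=1\otimes i\sigma_2$ we have $\Cc h_B\Cc=v^*h_Bv$. So $\Cc H\Cc=(\bar gv^*)h_B(\bar gv^*)^*$ has the law of $H$. By Prop.~\ref{prop-prop}(1), $\Theta(H)=\frac12$. On the other hand, exact symmetry under $\Cc$ forces $\Theta=0$ by Prop.~\ref{prop-prop}(4). Theorem~\ref{thm-main}(1) concludes the proof.
\end{proof}

Table~\ref{tab} collects what happens to the $\Z_2$-invariants.

\begin{table}[h]
\caption{Exact time reversal and time reversal on average.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
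\hline
$d$ & $T^2$ & invariant & $T$ exact & $T$ on average\\
\hline\hline
$2$ & $-1$ & Kane-Mele (even pairing) & $\Z_2$ & lost\\
\hline
$3$ & $-1$ & weak invariants & $\Z_2^3$ & lost\\
\hline
$3$ & $-1$ & $2\Theta$ (odd pairing) & $\Z_2$ & $\Z_2$\\
\hline
$3$ & $+1$ & $2\Theta$ & $0$ & $\Z_2$\\
\hline
\end{tabular}
\end{table}

\end{document}
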